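# Exact optimal auctions beyond i.i.d. two-point values

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

A seller has $m$ items and faces $n$ independent additive bidders with nonnegative values. Let $\mathrm{OPT}_B$ be the optimal revenue among Bayesian incentive compatible (BIC), interim individually rational (IR) auctions. Let $\mathrm{OPT}_D$ be the optimum among dominant-strategy (DSIC), ex post IR auctions. Randomization is allowed throughout.

**Known results.** Armstrong [1] and Yao [2] solved two-item models with two-point values. The best later results that I know are the following.

- Mertzanidis and Terzoglou [3] determine $\mathrm{OPT}_B$ for independent values on one common support $\{a,b\}$ in three cases:
  - (i) identical bidders and $m$ identical items;
  - (ii) non-identical bidders and **two** identical items;
  - (iii) identical bidders and **two** non-identical items.
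- Liu, Liu and Wang [4] determine $\mathrm{OPT}_D$ when all $nm$ values are i.i.d. on two points.
- Okada and Mikami [5] determine $\mathrm{OPT}_D$ for two bidders and two items uniform on $[c,c+1]$, for large $c$.
- For one buyer whose values are shifted by a large constant, grand bundling is optimal for i.i.d. uniform values [6] and for discrete product distributions [3]. For continuous product distributions, [3] obtains $\mathrm{OPT}-\varepsilon$. Further two-item results are in [7, 8].

**New results.** The main result is Theorem 1. It gives a closed-form optimal BIC auction for **all $n$ and $m$, where each bidder has her own two values and her own exchangeable distribution**. Her item values may therefore be correlated. No regularity is assumed, and both (i) and (ii) are special cases.

Four further theorems remove other restrictions.

- Theorem 2 gives an optimal BIC auction for any number of **non-identical items**.
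- Theorem 3 gives an optimal BIC auction for i.i.d. values with **any number of support points**.
- Theorem 4 gives an optimal **DSIC** auction for non-identical items, with any number of support points when $n=2$.
- Theorem 5 shows that grand bundling is **exactly** optimal after a large shift, for a broad class of continuous and correlated distributions.

Theorems 2–4 hold on explicit parameter regions, not everywhere. In particular, they do not recover every case of (iii) or of [4]. Some restriction is to be expected, since non-identical items [9] and large supports [4] each make the problem #P-hard already for one buyer.

**Credit for methods.** The upper bounds are dual flows in the sense of Cai, Devanur and Weinberg [10], and ironing is due to Myerson [11]. For identical two-point items, Lemma 2 is the flow of [3]. For two items, the bound in Theorem 2 is the flow of Regions 6–7 of [3]. Ranking bidders by their outright wins, used in Theorem 4, comes from [4].

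## 2. Tools

Until Section 7, a bidder's type space is a product of finite sets, with least element $o$. Let $v_j^+$ be the support point after $v_j$, and let $v^{+j}$ be $v$ with coordinate $j$ raised to $v_j^+$.

Write $\pi(v)$ for a bidder's interim allocation and $u(v)$ for her interim utility. She pays $v\cdot\pi(v)-u(v)$, so specifying $u$ specifies the payments. BIC means
$$u(v)\ge u(v')+(v-v')\cdot\pi(v')\quad\text{for all }v,v'. \tag{1}$$
In particular,
$$u(v^{+j})-u(v)\ge (v_j^+-v_j)\,\pi_j(v). \tag{2}$$
Call $(u,\pi)$ *tight* if $u(o)=0$ and (2) always holds with equality.

**Certificates.** Let $x_{ij}$ denote ex post allocation probabilities. Suppose that *scores* $H_{ij}$, which are functions of the type profile, satisfy
$$\mathbb E u_i\ge \mathbb E\sum_j (v_{ij}-H_{ij})x_{ij} \tag{3}$$
for every bidder in every admissible auction. Then revenue is at most
$$\mathbb E\sum_{i,j}H_{ij}x_{ij}\le\sum_j\mathbb E\max(0,H_{1j},\dots,H_{nj}). \tag{4}$$
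An admissible auction is therefore optimal, with revenue equal to the right side of (4), if it has equality in (3) and maximizes $\sum H_{ij}x_{ij}$ at every profile.

**Lemma 1.** Let $(u,\pi)$ be tight, with $\pi\ge0$. Suppose each $\pi_j$ is coordinatewise nondecreasing, and $\pi_j(z)\le\pi_j(z')$ whenever $z_j<z'_j$. Then (1) holds and $u\ge0$.

*Proof.* Walk up from $v'$ to $v\vee v'$, and then down to $v$, one step at a time. An upward step in coordinate $j$ starts at some $z\ge v'$, so its slope is $\pi_j(z)\ge\pi_j(v')$. A downward step in coordinate $j$ ends at some $z$ with $z_j<v'_j$, so its slope is $\pi_j(z)\le\pi_j(v')$. Summing gives (1). Taking $v'=o$ gives $u\ge0$. ∎

For a finitely supported random variable $V_j$, put
$$\eta_j(z)=(z^+-z)\frac{\Pr[V_j>z]}{\Pr[V_j=z]},\qquad \rho_j=\frac{\Pr[V_j>o_j]}{\Pr[V_j=o_j]},$$
with $\eta_j=0$ at the top of the support.

**Lemma 2.** If $V$ has independent coordinates and (2) holds, then
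$$\mathbb Eu(V)-u(o)\ge\sum_j\mathbb E[\eta_j(V_j)\Gamma_j(V)\pi_j(V)],\qquad \Gamma_j(v)=\int_0^1\prod_{l\ne j}L_l(v_l,s)\,ds.$$
Here $L_l=s$ if $v_l>o_l$, and $L_l=1+(1-s)\rho_l$ if $v_l=o_l$. Equality holds for tight pairs.

*Proof.* Form $V^s$ by independently keeping each coordinate with probability $s$ and otherwise resetting it to its least value. The law of $V_l^s$ has density $L_l$ with respect to that of $V_l$. We have
$$\frac d{ds}\mathbb Eu(V^s)=\sum_j\mathbb E\big[u(V_j,V^s_{-j})-u(o_j,V^s_{-j})\big].$$
By telescoping (2), the $j$th term is at least $\mathbb E[\eta_j(V_j)\pi_j(V_j,V^s_{-j})]$, with equality for tight pairs. Change measure and integrate over $s$. ∎

Suppose there are $M$ i.i.d. coordinates, each at its least value with probability $p$. If $k$ coordinates other than $j$ exceed their least value, then $\Gamma_j$ equals
$$\gamma_{M,p}(k)=\int_0^1s^k\Big(1+(1-s)\frac{1-p}p\Big)^{M-1-k}ds,$$
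which decreases in $k$.

**Priority rules.** Take $n\ge2$ i.i.d. bidders. A *priority rule* for an item divides the types into ordered classes and awards the item to a bidder in the highest class present. Some lowest classes may be excluded from winning. However ties are broken, a type in a higher class wins with at least the interim probability of a type in a lower class.

A class *occupies* $[l,h]$ if it has probability $h-l$ and the lower classes have total probability $l$. If it is not excluded and ties are broken uniformly, its interim winning probability is
$$W(l,h)=\frac{h^n-l^n}{n(h-l)}.$$

**Lemma 3.** Let $\xi$ be a function on such a class, with conditional mean zero and
$$\max\xi-\min\xi\le (h^{n-1}-l^{n-1})/n.$$
Ties in this class can be broken so that type $v$ wins with interim probability $W(l,h)+\xi(v)$.

*Proof.* Put $P=h^{n-1}-l^{n-1}$. When $s\ge2$ bidders of this class tie at the top, award the item to tied bidder $i$ with probability
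$$\frac1s+\frac1P\Big(\xi(v_i)-\frac1{s-1}\sum_{i'\ne i\text{ tied}}\xi(v_{i'})\Big).$$
These numbers are nonnegative and sum to one. A bidder in the class is in such a tie with probability $P$, and each tied rival's $\xi$ has conditional mean zero. ∎

We call this *tilting the class by $\xi$*.

## 3. Non-identical bidders and correlated items

Bidder $i$ has values in $\{a_i,b_i\}$, with $d_i=b_i-a_i>0$. Her set $S_i$ of high items is *exchangeable*: $|S_i|$ has an arbitrary full-support distribution $f_i$ on $\{0,\dots,m\}$, and $S_i$ is uniform given its size. For $0\le k<m$, put
$$w_{ik}=(m-k)f_i(k),\qquad t_{ik}=\sum_{l>k}f_i(l),\qquad h_{ik}=\min_{0\le r\le k}\ \max_{k\le s<m}\frac{t_{ir}+\dots+t_{is}}{w_{ir}+\dots+w_{is}}.$$
Define the scores
$$H_{ij}=\begin{cases}b_i&j\in S_i,\\ a_i-d_ih_{i,|S_i|}&j\notin S_i.\end{cases}$$
For every $j$, the second case occurs with $|S_i|=k$ with probability $w_{ik}/m$. Finally, put
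$$G_i(z)=\mathbf 1_{z>0}\prod_{l<i}\Pr[H_{l1}<z]\prod_{l>i}\Pr[H_{l1}\le z],\qquad \alpha_{ik}=G_i(a_i-d_ih_{ik}).$$

**Theorem 1.** The following BIC auction is optimal. Each item goes to the highest positive score, with ties going to the smallest index, and is unsold if no score is positive. If bidder $i$ reports $k$ high items, she pays
$$kb_iG_i(b_i)+(m-k)a_i\alpha_{ik}-d_i\sum_{l<k}\alpha_{il},$$
where the middle term is zero for $k=m$. Its revenue is
$$\mathrm{OPT}_B=m\,\mathbb E\max(0,H_{11},\dots,H_{n1}).$$

All these quantities are computable in polynomial time. For i.i.d. items with low probability $p$, the integral formula for the binomial tail gives $t_k/w_k=\frac{1-p}p\gamma_{m,p}(k)$. This is decreasing, so it equals $h_k$, and we recover the scores of (i) and (ii). With correlation, $t_k/w_k$ need not be monotone.

*Proof.* Fix a bidder and drop her index.

*Ironing.* The numbers $h_k>0$ are the successive slopes of the least concave majorant of the points $(\sum_{l<k}w_l,\sum_{l<k}t_l)$, $0\le k\le m$. Hence
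$$D_k=\sum_{l<k}(w_lh_l-t_l)$$
is nonnegative, $D_0=D_m=0$, and $D_k>0$ implies $h_{k-1}=h_k$. For any nondecreasing sequence $y$, summation by parts gives
$$\sum_{k<m}(t_k-w_kh_k)y_k=\sum_{k=1}^{m-1}D_k(y_k-y_{k-1})\ge0. \tag{5}$$
Equality holds if $y_k$ depends only on $h_k$.

*Upper bound.* Take any BIC, IR auction. Let $\bar u_k$ be the average of $u(S)$ over $|S|=k$. Let $A_k$ be the average of $\pi_j(S)$ over $|S|=k$ and $j\notin S$. Averaging (1) over true types $S'$ of size $l$ and reports $S\subset S'$ of size $k$ gives
$$\bar u_l\ge\bar u_k+d(l-k)A_k\qquad(k<l). \tag{6}$$

Unlike in a single-item auction, BIC does not force $A_k$ to be monotone. We therefore use its running maximum $y_k=\max_{r\le k}A_r$, and claim that
$$\bar u_l\ge d\sum_{k<l}y_k.$$
For $l=0$ this is IR. For $l>0$, choose $r<l$ with $A_r=y_{l-1}$. Then $y_r=\dots=y_{l-1}=A_r$, so the claim follows from (6) and the claim for $r$.

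By the claim, (5), and $h_k>0$,
$$\mathbb Eu\ge d\sum_kt_ky_k\ge d\sum_kw_kh_ky_k\ge d\sum_kw_kh_kA_k. \tag{7}$$
This is (3).

*Attainment.* In the stated auction, $\pi_j(S)$ equals $G(b)$ for $j\in S$ and $\alpha_{|S|}$ otherwise. Moreover,
$$\alpha_0\le\dots\le\alpha_{m-1}\le G(b),\qquad u(S)=d\sum_{k<|S|}\alpha_k.$$
Lemma 1 gives BIC and IR. Here $A_k=y_k=\alpha_k$ depends only on $h_k$, so (7) holds with equality throughout. The auction maximizes the total score, and is therefore optimal. ∎

## 4. Any number of non-identical items

There are $n\ge2$ i.i.d. bidders, and the items are independent. The items form blocks $1,\dots,T$. Block $t$ has $m_t$ items, each worth $a_t$ with probability $p_t\in(0,1)$ and $b_t=a_t+d_t>a_t$ otherwise. Put
$$P_t=p_t^{m_t},\qquad Q_t=P_1\cdots P_{t-1}.$$

For a given type, let $k_t$ count the high items in block $t$. Let $\tau$ be the first block with $k_\tau>0$, with $\tau=T+1$ if there is none. The score for an item of block $t$ is
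$$H=\begin{cases}b_t&\text{if it is high},\\ a_t&\text{if it is low and }\tau<t,\\ a_t-\dfrac{d_t(1-p_t)}{p_tQ_t}\,\gamma_{m_t,p_t}(k_t)&\text{if it is low and }\tau\ge t.\end{cases}$$

**Theorem 2.** Suppose that for every $t<T$,
$$m_ta_tQ_{t+1}\ge d_t(1-P_t), \tag{8}$$
$$(1+P_t+\dots+P_t^{n-1})\sum_{s>t}m_sd_sp_s^{n-1}\le d_tP_t^{n-1}. \tag{9}$$
Then $\mathrm{OPT}_B=\sum_j\mathbb E\max(0,H_{1j},\dots,H_{nj})$, and the auction constructed below attains it.

For $T=1$ there are no conditions, and this is case (i). For singleton blocks, **any** distinct probabilities $p_1>\dots>p_m$ and **any** gaps $d_j$ satisfy (9) once $n$ is large. If also $a_j\ge d_j(1-p_j)/(p_1\cdots p_j)$ for all $j$, the formula becomes
$$\mathrm{OPT}_B=\sum_{j=1}^m\Big[b_j-d_jp_j^n-d_j(1-p_j)(p_1\cdots p_j)^{n-1}\Big].$$

*Proof. Upper bound.* Let $V^{(t)}$ be $V$ with all blocks before $t$ reset to low. Then
$$\mathbb Eu(V)-u(o)=\sum_t\mathbb E[u(V^{(t)})-u(V^{(t+1)})].$$
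In the $t$th term, condition on the later blocks and apply Lemma 2 to block $t$. The law of $V^{(t)}$ is that of $V$ conditioned on $\tau\ge t$, an event of probability $Q_t$. This gives (3), with equality for tight pairs.

*Allocation.* For an item of block $t$, use the following classes, from highest to lowest:

1. the item is high;
2. it is low and $\tau=1,2,\dots,t-1$, in this order;
3. it is low, $\tau\ge t$, and $k_t=m_t-1,\dots,0$, in this order.

Exclude classes with negative score. This rule maximizes the score. Since
$$\frac{1-p_t}{p_t}\gamma_{m_t,p_t}(0)=\frac{1-P_t}{m_tP_t},$$
condition (8) says that no class is excluded when $t<T$.

With uniform ties, a class in group 2 wins with probability $p_t^{n-1}g_\tau$, where
$$g_\tau=W(Q_{\tau+1},Q_\tau)=Q_\tau^{n-1}(1+P_\tau+\dots+P_\tau^{n-1})/n.$$
Let $\alpha_t(k)$ be the winning probability, with uniform ties, of class $k$ in group 3. It is zero if that class is excluded. The lowest class is $\{\tau>t\}$, and it occupies $[0,Q_{t+1}]$.

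*Utilities.* Set $u(o)=0$ and
$$\ell_t(v)=g_t\sum_{s>t}d_sp_s^{n-1}k_s.$$
Proceed through $t=T,\dots,1$. With $u$ already defined on $\{\tau>t\}$, put $R_t=\ell_t-u$ there, and let $\bar R_t=\mathbb E[R_t\mid\tau>t]$. On $\{\tau=t\}$, define
$$u(v)=d_t\sum_{k<k_t}\alpha_t(k)+\ell_t(v)-\bar R_t.$$
For each item of block $t$, tilt the lowest class by $\xi_t=(R_t-\bar R_t)/d_t$. Break all other ties uniformly.

Raising a low item of block $s$ changes $u$ by
$$\begin{cases}d_sp_s^{n-1}g_\tau&s>\tau,\\ d_s\alpha_s(k_s)&s=\tau,\\ d_s(\alpha_s(0)+\xi_s(v))&s<\tau.\end{cases}$$
In each case this is $d_s\pi_j(v)$. So the pair is tight, provided the tilts are feasible.

*Feasibility.* We use downward induction on $t$, starting from $\xi_T=0$. Let $t<T$, and suppose the tilts of all later blocks are feasible. On $\{\tau>t\}$, raising an item $j$ of block $s>t$ changes $R_t$ by
$$d_s\big(p_s^{n-1}g_t-\pi_j(v)\big).$$
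For item $j$, type $v$ lies below the class "low and $\tau=t$", which wins with probability $p_s^{n-1}g_t$. So the change lies in $[0,d_sp_s^{n-1}g_t]$. Thus $R_t$ is nondecreasing, and by (9),
$$\max R_t-\min R_t\le g_t\sum_{s>t}m_sd_sp_s^{n-1}\le d_tQ_{t+1}^{n-1}/n.$$
Lemma 3 now applies to $\xi_t$.

Finally, raising a coordinate never lowers a type's class, the tilts are nondecreasing, and high beats low on each item. Lemma 1 gives BIC and IR. ∎

## 5. Any number of support points

Let $n\ge2$, and let all $nm$ values be i.i.d. copies of a variable $Z$ with support $z_0<\dots<z_K$, where $K\ge1$. Let $p=\Pr[Z=z_0]$, and let $B$ be the distribution function of $\mathrm{Bin}(m-1,1-p)$. For $0\le k<m$, put
$$\varphi(z,k)=z-\eta(z)\gamma_{m,p}(k),$$
$$\alpha(z,k)=W\big(\Pr[Z<z]+\Pr[Z=z]B(k-1),\ \Pr[Z<z]+\Pr[Z=z]B(k)\big).$$
For $l\ge1$, define
$$\omega_k(z_l)=\sum_{1\le r<l}(z_{r+1}-z_r)\alpha(z_r,k).$$
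Let $\Delta_k=\omega_k-\omega_{k-1}$ for $k\ge1$, and $\Delta_0=0$.

**Theorem 3.** Suppose that
$$\varphi(z_0,0)\ge0,\qquad \varphi(z_l,m-1)\le\varphi(z_{l+1},0)\quad(0\le l<K), \tag{10}$$
$$nk\,\Delta_k(z_K)\le(z_1-z_0)\,p^{n-1}\big(B(k)^{n-1}-B(k-1)^{n-1}\big)\quad(1\le k<m). \tag{11}$$
Then
$$\mathrm{OPT}_B=m\,\mathbb E\max_{i\le n}\varphi(Z_i,N_i),$$
where all $Z_i\sim Z$ and $N_i\sim\mathrm{Bin}(m-1,1-p)$ are independent. The auction constructed below attains this revenue.

Note that $\Delta_k(z_K)\le z_K-z_1$. Hence, for **every** $n\ge 2$, $m$, $K$ and every positive probability vector, the conditions hold strictly if the sequence $z_0,\ z_1-z_0,\ z_2-z_1,\dots$ decreases fast enough. Equal gaps can also qualify: take $n=m=2$ and values $2,3,4$ with probabilities $\frac12,\frac14,\frac14$.

*Proof.* Let $k$ count a bidder's items other than $j$ whose values exceed $z_0$. Lemma 2 gives (3) with score $\varphi(v_j,k)$, with equality for tight pairs.

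Allocate item $j$ by the lexicographic priority $(v_j,k)$. By (10), this maximizes the score. With uniform ties, the interim probability is $\alpha(v_j,k)$. This increases in $k$, so each $\Delta_k$ is nondecreasing, with $\Delta_k(z_1)=0$.

Put $\bar\Delta_k=\mathbb E[\Delta_k(Z)\mid Z>z_0]$. For a type $v$, let $S=\{l:v_l>z_0\}$ and $N=|S|$. Tilt each class $(z_0,N)$ by
$$\xi(v)=\frac1{z_1-z_0}\sum_{l\in S}\big(\Delta_N(v_l)-\bar\Delta_N\big).$$
This function has conditional mean zero, and its range has length at most $N\Delta_N(z_K)/(z_1-z_0)$. The class occupies $[pB(N-1),pB(N)]$. So the tilt is feasible by (11) and Lemma 3.

Define
$$u(v)=\sum_{k<N}\big((z_1-z_0)\alpha(z_0,k)-k\bar\Delta_k\big)+\sum_{l\in S}\omega_{N-1}(v_l).$$
Raising $j\in S$ changes $u$ by $(v_j^+-v_j)\alpha(v_j,N-1)$. Raising $j\notin S$ changes it by $(z_1-z_0)(\alpha(z_0,N)+\xi(v))$. Hence the pair is tight.

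Priorities and tilts are nondecreasing in $v$, and a larger $v_j$ always gives higher priority for item $j$. Lemma 1 gives BIC and IR. ∎

## 6. Dominant strategies

There are $n\ge2$ i.i.d. bidders, and the items are independent. Item $j$ has its own distribution, with support $\{a_j,a_j+d,\dots,a_j+K_jd\}$. Put
$$r_j(z)=\frac{\Pr[V_j>z]}{\Pr[V_j=z]},\qquad \Lambda_j=\int_0^1\prod_{l\ne j}\big(1+s\max_zr_l(z)\big)\,ds.$$

**The auction.** Let $e_i$ count the items on which $i$ is the unique highest bidder. Rank the bidders by decreasing $e_i$, with ties going to the smaller index. Thus $i$ ranks first exactly when
$$e_i\ge\theta_i:=\max_{l\ne i}(e_l+\mathbf 1_{l<i}).$$
Each item goes to the best-ranked of its highest bidders. Bidder $i$ pays the highest rival bid on each item she wins, plus a single surcharge $d\min(e_i,\theta_i)$.

**Theorem 4.** Suppose that $n=2$, or that every $K_j=1$. Suppose also that, for all $j$,
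$$d\,r_j(a_j)\Lambda_j\le a_j,\qquad r_j(z)\Lambda_j\le1\quad\text{for all support points }z>a_j. \tag{12}$$
Then this deterministic auction attains $\mathrm{OPT}_D$.

For two-point items, the second condition is automatic. So the theorem covers all $m$, all $n\ge2$ and **arbitrary item-specific probabilities**, once the $a_j$ are large enough.

For two bidders, it also covers i.i.d. geometric values on $\{1,2,\dots\}$, capped at any level, whenever the success probability $p$ satisfies $p^m\ge1/(m+1)$. Indeed, below the cap, $r_j\Lambda_j=(p^{-m}-1)/m$.

*Proof.* Both cases have the following property:

$(*)$ If the highest bid on an item is tied and is below the top of its support, then all $n$ bids on that item are equal.

Fix bidder $i$ and her rivals' reports. Let $o_j$ be the highest rival bid on item $j$. For her type $v$, put
$$E=\{j:v_j>o_j\},\qquad D=\{j:v_j<o_j\},\qquad e=|E|.$$
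A rival's count is the number of items in $D$ on which that rival outbids all other rivals. So $\theta=\theta_i$ depends on $v$ only through $D$, and
$$\theta(D)\le\theta(D')+|D\setminus D'|.$$
Her truthful utility is
$$u(v)=\sum_j\max(v_j-o_j,0)-d\min(e,\theta)\ge0.$$

*Truthfulness.* Consider a report with data $E',D',e',\theta'$ that wins the set $J$. Its utility to type $v$ is at most
$$\sum_j\max(v_j-o_j,0)-d\big(|E\setminus J|+|D\cap J|+\min(e',\theta')\big).$$
It suffices to show that the expression in the large parentheses is at least $\min(e,\theta)$.

- If $e'\ge\theta'$, she ranks first and $J$ is the complement of $D'$. Then $|D\cap J|+\theta'\ge\theta$.
- If $e'<\theta'$, then by $(*)$ she wins no tie below the top of the support. Hence $E\cap J\subseteq E'$, and $|E\setminus J|+e'\ge e$.

*Upper bound.* Take any DSIC, ex post IR auction. Condition on the rivals' types, on $D$, and on her values in $D$. Her remaining values are independent, with least values $o_j$, and her ex post utility satisfies (2).

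Lemma 2 and IR give (3), with $H_{ij}=v_{ij}$ for $j\in D$ and otherwise
$$H_{ij}=v_{ij}-d\,r_j(v_{ij})\int_0^1s^{|E\setminus\{j\}|}\prod_{l\in C\setminus\{j\}}\big(1+(1-s)r_l(v_{il})\big)\,ds.$$
Here $C$ is the set of items on which all bids are equal. By $(*)$, her other ties occur at the top of the support and contribute a factor of one. The integral is at most $\Lambda_j$.

*Our auction maximizes the score.* If $j\in C$, the scores are nonnegative by (12). They depend on the bidder only through $e_i$ and are nondecreasing in it, so the winner has a highest score.

If $j\notin C$, the winner's bid exceeds $a_j$, so by (12) her score is at least her bid minus $d$. This is at least the score of every lower bidder, which equals that bidder's bid and is nonnegative. Any other highest bidder is at the top of the support and has the same score as the winner.

*Equality in (3).* With $D$ fixed, $\theta$ is fixed, and $u=0$ when $e=0$. Raising an item of $E$ increases $u$ by $d$, and she wins that item. Raising a tied item increases $u$ by $d\,\mathbf 1_{e\ge\theta}$, and by $(*)$ she wins that tie exactly when $e\ge\theta$. So each conditional application of Lemma 2 is tight. ∎

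## 7. Exact optimality of grand bundling

In this section there is one buyer, and $|\cdot|$ denotes the $\ell_1$ norm.

**Theorem 5.** Let $m\ge2$, and let $Y$ be a random vector in $\mathbb R_+^m$ with $\mathbb E|Y|<\infty$. Suppose that, in a neighbourhood of $0$ in $\mathbb R_+^m$, its law has a Lipschitz density $f$ with $f(0)>0$. For all sufficiently large $c$, a posted price for the grand bundle is optimal for a buyer with values $c\mathbf1+Y$.

No independence, symmetry or bounded support is assumed.

*Proof.* Choose $L>0$ and $0<r\le\min(1,1/(10L))$ such that $\log f$ is $L$-Lipschitz on the corner $\{y\ge0:|y|\le r\}$. Write $y=s\theta$ with $|\theta|=1$. Let $\sigma$ be the uniform law of $\theta$, and let $\mathbb E_s$ denote expectation given $|Y|=s$.

For $s\le r$, the conditional density of $\theta$ with respect to $\sigma$ lies in $[e^{-2Ls},e^{2Ls}]$. The density $\nu(s)$ of $|Y|$ is proportional to $s^{m-1}\int f(s\theta)\,d\sigma$. Thus $\nu(0+)=0$, and
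$$\nu'/\nu\ge1/s-L\ge6L\quad\text{a.e. on }(0,r].$$
Put $\nu_0=\nu(r/2)$, and fix $\kappa\in(0,r/2)$ with $e^{6Lr}\nu(\kappa)\le\nu_0/(32m)$. We prove the theorem for
$$c\ge\max\Big\{1,\ \frac{2r\,\mathbb E|Y|}{\kappa\Pr[|Y|\le\kappa/2]},\ \frac{16\,\mathbb E|Y|}{r\nu_0}\Big\}.$$

Take any truthful, IR mechanism. Extend it to all $y\ge0$ by letting new types choose from the closure of its menu, including the null option. Its utility $u$ is convex, and its allocation $x(y)\in[0,1]^m$ is a subgradient. Raising all payments by $u(0)$, we may assume $u(0)=0$.

The function $w(y)=|y|-u(y)$ is concave and nondecreasing, with supergradient $g=\mathbf1-x$ and $0\le w(y)\le|y|$. The payment is
$$mc+w(y)-(c\mathbf1+y)\cdot g(y). \tag{13}$$
Let $M=\max_{|y|\le r}w(y)$. We show that one of the bundle prices $mc$ and $mc+M$ earns at least as much as the mechanism.

Suppose first that $M>\kappa$. For $|y|\le\kappa/2$, concavity gives $M\le\kappa/2+r|g(y)|$, so $|g(y)|\ge\kappa/(2r)$. By (13) and the choice of $c$, the revenue is at most $mc$. From now on assume $M\le\kappa$.

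*Step 1: a differential inequality.* For $s\le r$, define
$$\delta(s)=\mathbb E_su-\max(s-M,0),\qquad D(s)=\frac{\mathbb E_s[(c\mathbf1+Y)\cdot x]}{mc+s}-\mathbf 1_{s>M}.$$
The function $\delta$ is nonnegative and Lipschitz, with $\delta(0)=0$. We claim that
$$D\le\delta'+6L\delta\quad\text{a.e.} \tag{14}$$

For $s<M$, take $(\psi,\zeta)=(u,x)$. For $s>M$, take $(\psi,\zeta)=(M-w,-g)$. In both cases, $\psi$ is convex and nonnegative on the corner, $\zeta$ is a subgradient, and $\delta(s)=\mathbb E_s\psi$.

Differentiating along rays gives, for almost every $s$,
$$\delta'=\mathbb E_s[\theta\cdot\zeta]+\mathrm{Cov}_s\big(\psi,\partial_s\log f(s\theta)\big)\ge\mathbb E_s[\theta\cdot\zeta]-2L\delta.$$
Let $\theta_0=\mathbf1/m$. Jensen's inequality gives $\psi(s\theta_0)\le\int\psi(s\theta)\,d\sigma\le e^{2Ls}\delta$. By the subgradient inequality,
$$\mathbb E_s[(\theta_0-\theta)\cdot\zeta]\le\frac{\psi(s\theta_0)-\delta}s\le4L\delta.$$
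Since $D$ is a convex combination of $\mathbb E_s[\theta_0\cdot\zeta]$ and $\mathbb E_s[\theta\cdot\zeta]$, (14) follows.

*Step 2: controlling distant types.* Put $A=\frac2r\int_{r/2}^r\mathbb E_s|g|\,ds$. For any $y\ge0$ and $s\le r$, concavity and monotonicity give
$$w(y)\le w(r\theta)+|y|\,|g(s\theta)|.$$
Average over $s\in[r/2,r]$, and over $\theta$ with its conditional law at level $r$. That law is at most $e^{4Lr}<2$ times the law at level $s$. Hence $w(y)\le\mathbb E_rw+2A|y|$, and so
$$w(y)-M\le2A|y|,\qquad\delta(r)=M-\mathbb E_rw\le2Ar. \tag{15}$$

*Step 3: comparison.* Let $\Pi$ be the mechanism's revenue minus that of the bundle price $mc+M$. At level $s\le r$, the expected difference in payments is $(mc+s)D(s)-\delta(s)$. For $|y|>r$, (13) bounds the difference by $w(y)-M$. Therefore
$$\Pi\le\int_0^r(mc+s)\nu D\,ds+2A\,\mathbb E|Y|.$$

Let $\mu(s)=\nu(s)$ for $s\le\kappa$, and $\mu(s)=\nu(\kappa)e^{6L(s-\kappa)}$ for $s\ge\kappa$. On $(0,r]$ we have $\mu\le\nu$, $\mu'\ge6L\mu$ and $\mu\le\nu_0/(32m)$. By (14) and (15),
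$$\int_0^r(mc+s)\mu D\,ds\le\int_0^r\big((mc+s)\mu\delta\big)'\,ds=(mc+r)\mu(r)\delta(r)\le\frac{cr\nu_0A}8.$$

For $s>\kappa\ge M$, we have $(mc+s)D\le-c\,\mathbb E_s|g|$. Also, $\nu-\mu$ vanishes on $(0,\kappa]$ and is at least $\nu_0/2$ on $[r/2,r]$. Thus
$$\int_0^r(mc+s)(\nu-\mu)D\,ds\le-\frac{cr\nu_0A}4.$$
Adding these bounds gives $\Pi\le A\,(2\mathbb E|Y|-cr\nu_0/8)\le0$.

Every mechanism therefore earns no more than some bundle price in $[mc,mc+r]$. A best such price exists, because posted-price revenue is upper semicontinuous. ∎

**Some hypothesis on the density is necessary.** Let $Y_1,Y_2$ be independent on $[0,1]$, with $\Pr[Y_1\le y]=y^{1/3}$ and $Y_2$ uniform, and let $c\ge1$. Offer the bundle at $2c+h$, together with a lottery giving item 1 with probability $1-\beta$ at price $(1-\beta)c$. For $0\le h<\beta\le1$, the revenue is
$$2c+h-\tfrac34\beta^{-1/3}h^{4/3}\big(h+(1+\beta)c\big).$$
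Grand bundling is the case $\beta=1$. Its best $h$ lies in $(0,1)$, since small positive $h$ earns more than $2c$, while $h\ge1$ earns at most $(2c+2)/4$. At $\beta=1$, the derivative in $\beta$ is $-\frac14h^{4/3}(c-h)<0$, so adding the lottery strictly raises revenue. Hence the $\varepsilon$ in [3] cannot be removed for all continuous product distributions.
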